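\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\SX}{{\rm SX}}
\newcommand{\AS}{{\rm AS}}
\newcommand{\W}{{\cal W}}
\begin{document}
Unbounded Advantage of Sexual Reproduction in Pleiotropic Penna Model of Ageing
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Abstract: S\'a Martins and Stauffer let every mutation in the Penna model cause
a small extra mortality at all ages, and simulated a sexual population twice as
large as the asexual one. We prove, for infinite populations, that the
advantage of sex in this model can be arbitrarily large. With $M$ mutations per
new string of $L$ bits, cloning needs a birth rate of order $L^M$ to survive.
Sexual reproduction, with males and a single crossover, needs only a birth rate
independent of $L$, even if all mutations are dominant.

\bigskip
A species with males and females (SX) spends half of its births on animals
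which bear no young. A species which clones itself (AS) has no such expense.
A model which is to explain sex by genetics alone must recover this factor of
two, preferably by a margin which small neglected effects cannot remove.

For models without ageing several mechanisms are known. SX can win if mutations
reinforce each other \cite{kimura,kondrashov} or are nearly recessive
\cite{chasnov}, provided the mutation rate is high enough. Lewis-Pye and
Montalb\'an \cite{lewis} proved that SX displaces AS in a haploid model with
additive fitness, where recombination makes all loci independent in every
generation. The Penna ageing model \cite{penna,book} has linked loci and
overlapping generations. Its asexual version was solved by Coe, Mao and Cates
\cite{coe}, but the comparisons with SX known to us rest on simulations.
S\'a Martins and Stauffer \cite{martins} added a pleiotropic mortality and, for
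32 bits, obtained a factor of two in population size in favour of SX. AS won if
the last ten bits were exempt from this mortality, and SX died out if 23 or more
loci were dominant. Later simulations found an advantage from the preselection
of sperm cells (Scharf, see \cite{cebrat}), and examined longer strings with
\cite{scaling} and without \cite{oliveira} ageing. Here we prove that in the
model of \cite{martins}, at a fixed number of mutations per birth, the margin in
favour of SX grows without limit with the length of the strings. We assume
neither independent loci nor a stationary state.

We identify a bit-string with the set of its mutated positions in
$\{1,\dots,L\}$. An AS animal has one string, and locus $i$ has effect $e_i=1$
if it is mutated and $e_i=0$ otherwise. An SX animal has two strings $u,v$, and
$e_i=0$, $h_i$ or $1$ if $i$ lies in none, one or both of them. The locus is
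dominant if $h_i=1$ and recessive if $h_i=0$; we also allow $h\le h_i<1$, with a
fixed $0<h\le1$. The last $\ell\ge0$ bits are ignored in the extra mortality and
the others are counted, so that $m=\sum_{i\le L-\ell}e_i$. The probability to
escape genetic death up to age $a$ is
\begin{equation}
\sigma_a=e^{-\epsilon am}\quad\hbox{if } e_1+\dots+e_a<T,
\qquad \sigma_a=0\quad\hbox{otherwise},
\end{equation}
where $\epsilon>0$ and the threshold $T$ is any positive integer.

At each age from $R$ to the maximum age $A$, where $1\le R\le A\le L$, every AS
animal and every SX female has $b$ offspring. An AS child copies the string of
its parent. An SX child is male or female with equal probability, and receives
one gamete from its mother and one from a random adult male. A parent with
strings $u,v$, taken in random order, produces the gamete
\[
z=(u\cap[1,c])\cup(v\cap(c,L]),
\]
with $c$ uniform on $1,\dots,L-1$. Each copy or gamete then suffers $\nu$ hits
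at independent uniform positions. A hit sets the bit to one, whatever its
previous value. The \emph{standard rule} \cite{book} is $\nu=M$, a fixed
positive integer. More generally we allow $\nu=j$ with probability $p_j$, with
mean $0<M<\infty$ and generating function $f(x)=\sum_jp_jx^j$. In \cite{martins}
one has $A=L=32$ and $\ell=0$ or $10$.

We treat the infinite population, started from mutation-free newborns at $t=0$.
A Verhulst factor $V(N)\in(0,1]$, with $V(N)\to1$ for $N\to0$, acts on all
animals alike. It may be $1/(1+N/N_{\max})$, or the usual $1-N/N_{\max}$ as long
as $N$ stays below $N_{\max}$. All other rules are homogeneous of degree one in
the numbers of animals. Thus the population is $N_t=P_t\prod_{t'<t}V(N_{t'})$,
where $P_t$ is the population without Verhulst factor. Put
\[
\lambda=\liminf_{t\to\infty}P_t^{1/t}.
\]
If $\lambda>1$ the species survives, in the sense that $N_t$ cannot tend to
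zero. With the usual factor, a positive stationary size must equal
$N_{\max}(1-1/\lambda)$. For AS we will see that $\lambda$ is a limit, so that
$\lambda_\AS<1$ means extinction. If both species share one Verhulst factor, it
cancels from their ratio, and $\lambda_\SX>\lambda_\AS$ means that SX displaces
AS exponentially fast. Finally, let $\Lambda(\beta)$ be the positive root of
$\beta\sum_{a=R}^A\Lambda^{-a}=1$, with $\Lambda(0)=0$. This is the growth
factor of a clone with birth rate $\beta$ which never mutates.

\medskip\noindent
{\bf Theorem.} {\it Fix $\epsilon$, $h$, $R$ and $M$.

{\rm(a)} Fix also $A$ and $0<\alpha\le1/2$. There are $L_0$ and $\gamma>0$ with
the following property. If $L\ge L_0$, $\ell\le L-A$, and none of the first
$\alpha L$ and last $\alpha L$ loci is recessive, then
\[
\Lambda(\gamma b/2)\le\lambda_\SX\le\Lambda(b/2)\qquad\hbox{for all } b>0 .
\]
The constant $\gamma$ depends only on $M$, $\alpha$, $h\epsilon R$ and
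$\epsilon A$.

{\rm(b)} There are $L_0$ and $b_0$ such that $\lambda_\SX>1$ whenever
$L\ge L_0$, $b\ge b_0$, $2R\le A\le L$, $\ell\le L-2R$, and no locus is
recessive.

{\rm(c)} Under the standard rule with $\ell=0$, there is $c_0>0$, independent
of $L$, $A$ and $T$, such that $\lambda_\AS<1$ for $b\le c_0L^M$. For $M=1$ one
can take $c_0=\epsilon$.}

\medskip
Thus, for all birth rates between a constant and $c_0L^M$, SX survives and AS
dies out. Part (b) includes the original choice $A=L$. Part (a) lengthens the
genome at fixed life span, and allows the fraction of recessive loci to be as
close to one as we like.

We begin with AS, where the argument is the classical one of following the
fittest class \cite{kimura,coe}. A child carries all mutations of its parent.
The linear equations for the numbers of animals of given string and age are
therefore block triangular. A string with $k$ mutations is copied unchanged with
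probability $f(k/L)$. Among such strings, the one with the last $k$ bits set has
the largest $\sigma_a$ for every $a$. Its block has the leading eigenvalue
$\lambda_k$ given by
\begin{equation}\label{as}
b\,f(k/L)\sum_{a=R}^{\min(A,\,L-k+T-1)}e^{-\epsilon a(k-\ell)_+}\,
\lambda_k^{-a}=1,
\end{equation}
where $x_+=\max(x,0)$, and $\lambda_k=0$ if the left side vanishes identically.
If $\lambda_k>0$, this string is reached from the empty one by adding one bit
per generation. Hence $P_t^{1/t}$ converges to $\lambda_\AS=\max_k\lambda_k$.
In case (c) we have $\lambda_0=0$. For $k\ge1$, the left side of (\ref{as}) at
$\lambda_k=1$ is smaller than $bL^{-M}k^M/(e^{\epsilon k}-1)$. The factor
$k^M/(e^{\epsilon k}-1)$ is bounded in $k$, and is below $1/\epsilon$ for $M=1$.
This proves (c). For example, with the values $b=4$ and $\epsilon=0.015$ of
\cite{martins}, and $M=1$, cloning dies out for every $L\ge267$.

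For SX we show that a crossover can always cut off the new mutations and replace
them by a mutation-free end of the other string, with a probability independent
of $L$. The difficulty is to keep such ends common for all times, although
selection and linkage correlate the loci. We do so by bounding the mutation
frequencies under every reweighting which favours fewer mutations.

Let $B_t$ be the size of the cohort born at time $t$, without Verhulst factor,
with $B_t=0$ for $t<0$. For a nonempty cohort $t\ge1$, let
$\langle\cdot\rangle_t$ be the average over the gametes which form it, taken
\emph{before} their hits. Males and females have the same distribution. Thus a
newborn has
\[
u=u_0\cup S,\qquad v=v_0\cup S',
\]
where $u_0,v_0$ are two such gametes, $S,S'$ are the sets of positions hit, and
all four are independent. Let $E_t$ denote the average over these four and over
the crossover point $c$ of a gamete $z$ of this animal. We write $E_t[F;X]$ for
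the average of $F$ times the indicator of an event $X$. In cohort $0$ all
strings are empty. For every function $W$ of a string and $t\ge1$,
\begin{equation}\label{rec}
B_t\langle W\rangle_t=\frac b2\sum_{a=R}^AB_{t-a}\,
E_{t-a}[\sigma_a(u,v)W(z)] .
\end{equation}

In case (a) put $A_0=A$. In case (b) put $A_0=2R-1$ and $\alpha=1/2$. Let $D$ be
the set of counted loci which are not recessive, and let
\[
\theta=e^{-\epsilon A_0},\qquad q=e^{-h\epsilon R},\qquad \bar q=(1+q)/2 .
\]
For $R\le a\le A_0$ the survival probability has three properties. First, it
never increases when a mutation is added, and it does not depend on the ignored
bits. Second, adding a mutation at a position $j>A_0$ to one string multiplies
it by at least $\theta$. Third, adding a mutation at $i\in D$, absent so far
from both strings, multiplies it by at most $q$.

We now choose the constants. Put $\kappa=(1+36M/\theta)/(1-\bar q)$, take
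$n\ge2$ with $\bar q^{\,n-1}\kappa\le1/2$, and set
\[
K=\sum_{k=1}^{n-1}\bar q^{\,k-1}\bigl(4M\theta^{-k-1}+1\bigr),\qquad
s=\max\bigl(1/\alpha,\;2K+4M/\theta\bigr),
\]
\begin{equation}\label{rk}
r_n=\kappa s,\qquad r_k=\bar q\,r_{k+1}+4M\theta^{-k-1}+1\quad(1\le k<n).
\end{equation}
Since $r_1=\bar q^{\,n-1}\kappa s+K$ and $s\ge2$, we have
\begin{equation}\label{close}
r_1+2M/\theta\le s,\qquad \bar q\,r_n+36Ms/\theta\le r_n-1 .
\end{equation}
None of these numbers depends on $L$ or $b$. Let $\delta=1/(6s)$ and
$w=\lfloor L/(4s)\rfloor$. Then $3w\le L$, and the first $2w$ and last $2w$ loci
are not recessive. Choose $L_0$ so large that for $L\ge L_0$ we have $L\ge2A_0$
and $w-A_0\ge\delta L$, and that each of the numbers $\rho=r_k/L$ obeys
\begin{equation}\label{large}
\rho\le1/2,\qquad q/(1-\rho)+\rho\le\bar q .
\end{equation}

Let $\W_n$ be the class of functions $W\ge0$ of a string which never increase
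when a mutation is added, and which do not depend on the ignored bits. For
$1\le k<n$, let $\W_k$ consist of those $W\in\W_n$ with
$W(g\cup\{j\})\ge\theta^kW(g)$ for all strings $g$ and all $j>A_0$. Each class
is preserved if we fix some bits of the argument to zero or one. Let $\chi_i(g)$
be the indicator of $i\in g$. We call cohort $t$ \emph{good} if
\begin{equation}\label{good}
\langle\chi_iW\rangle_t\le\frac{r_k}L\,\langle W\rangle_t
\qquad\hbox{for all } i\in D,\ 1\le k\le n,\ W\in\W_k .
\end{equation}
Three lemmas will show that all cohorts are good. In them we drop the index $t$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $F\ge0$ be a bounded function of the hit set $S$ and of
variables independent of the hits, which never increases when $S$ is enlarged.
Let $\Phi_j$ be its average when there are exactly $j$ hits. If $\mu>0$ and
$\Phi_j\ge\mu\Phi_{j-1}$ for all $j\ge1$, then for every locus $i$}
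\[
E[F;\,i\in S]\le\frac{M}{\mu L}\,E[F].
\]

\noindent{\it Proof.} Each of $j$ hits falls on $i$ with probability $1/L$, and
omitting this hit does not decrease $F$. So the left side is at most
$\sum_jp_j\,j\,\Phi_{j-1}/L\le\sum_jp_j\,j\,\Phi_j/(\mu L)$. As $\Phi_j$ does
not increase with $j$, Chebyshev's sum inequality gives
$\sum_jp_j\,j\,\Phi_j\le M\sum_jp_j\Phi_j$. \hfill$\square$

\medskip\noindent
{\bf Lemma 2.} {\it In a good cohort let $R\le a\le A_0$, $W\in\W_k$ and
$F=\sigma_a(u,v)W(z)$. Then for $i\in D$}
\[
E[F;\,i\in z]\le\frac{r_k-1}L\,E[F].
\]

\noindent{\it Proof.} We treat separately the old mutations,
$i\notin S\cup S'$, and the new ones, $i\in S\cup S'$.

\emph{Old mutations.} Fix $c,S,S'$ with $i\notin S\cup S'$. Suppose $i\le c$;
otherwise exchange the roles of the two strings. Then $i\in z$ means
$i\in u_0$. Put $k'=\min(k+1,n)$ and $\rho=r_{k'}/L$. By the first two
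properties of $\sigma_a$, the function $F$ lies in $\W_{k'}$ as a function of
either $u_0$ or $v_0$. Using (\ref{good}) once for each, we find that the event
$i\in u_0\cap v_0$ carries at most a fraction $\rho^2$ of the average of $F$.

Now fix $v_0$ with $i\notin v_0$, and put $F^\circ(u_0)=F(u_0\setminus\{i\})$.
The third property gives $\chi_iF\le q\chi_iF^\circ$. Applying (\ref{good}) to
$F^\circ$, which equals $F$ when $i\notin u_0$, we get
\[
\langle\chi_iF\rangle\le q\langle\chi_iF^\circ\rangle
\le\frac{q\rho}{1-\rho}\langle(1-\chi_i)F^\circ\rangle
\le\frac{q\rho}{1-\rho}\langle F\rangle .
\]
We add the two contributions, use (\ref{large}), and average over $c,S,S'$:
\begin{equation}\label{old}
E[F;\,i\in z,\ i\notin S\cup S']\le\frac{\bar q\,r_{k'}}L\,E[F].
\end{equation}

\emph{New mutations, $k<n$.} One more hit falls beyond $A_0$ with probability at
least $1/2$, and then multiplies $F$ by at least $\theta^{k+1}$. Lemma 1 applies
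to both $S$ and $S'$ with $\mu=\theta^{k+1}/2$. Hence
$E[F;\,i\in S\cup S']\le4M\theta^{-k-1}E[F]/L$. Together with (\ref{old}) and
(\ref{rk}) this is the claim.

\emph{New mutations, $k=n$.} Now one more mutation in $z$ may reduce $W$ to
zero, and we need the crossover. Fix any string $u$, and let $E_v$ be the
average over $v$. For fixed $S'$, the function $\sigma_a$ of $v_0$ lies in
$\W_1$. By (\ref{good}), Lemma 1 with $\mu=\theta/2$, and (\ref{close}),
\[
E_v[\sigma_a;\,j\in v]\le\frac{r_1+2M/\theta}L\,E_v[\sigma_a]
\le\frac sL\,E_v[\sigma_a]\qquad(j\in D).
\]
All counted loci among the last $2w$ lie in $D$, and $2ws/L\le1/2$. Therefore
\begin{equation}\label{end}
E_v[\sigma_a;\ v\hbox{ has no counted mutation in }(L-2w,L]\,]
\ge\tfrac12E_v[\sigma_a].
\end{equation}
Write $\varphi_c(u)=E_v[F]$ for crossover at $c$. If $c>L-w$, then
\[
\varphi_c(u)\le W(u\cap[1,c-w])\,E_v[\sigma_a]\le2\varphi_{c-w}(u).
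\]
The first inequality holds because $z$ contains $u\cap[1,c-w]$. The second holds
because, on the event in (\ref{end}), crossover at $c-w$ gives exactly this
string, up to ignored bits. Summing over $c$,
\[
\sum_{c=1}^{L-1}\varphi_c(u)\le3\sum_{c\le L-w}\varphi_c(u).
\]
One more hit on $u$ falls among the last $w$ loci with probability at least
$\delta$. For $c\le L-w$ it then leaves $z$ unchanged and multiplies $\sigma_a$
by at least $\theta$. Averaging over $u$ with $j-1$ hits, we obtain
$\Phi_j\ge(\theta\delta/3)\Phi_{j-1}$.

For hits on $v$ we use the other end. The bound (\ref{end}) holds equally for
fixed $v$ and the first $2w$ loci of $u$. So a crossover point $c<w$ has at most
twice the weight of $c+w$. One more hit on $v$ falls in $(A_0,w]$ with
probability at least $\delta$, and for $c\ge w$ it leaves $z$ unchanged and
multiplies $\sigma_a$ by at least $\theta$.

Thus Lemma 1 applies to both $S$ and $S'$ with
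$\mu=\theta\delta/3=\theta/(18s)$. It gives
$E[F;\,i\in S\cup S']\le36MsE[F]/(\theta L)$. Together with (\ref{old}) and
(\ref{close}) this is the claim. \hfill$\square$

\medskip
Let $C(g)=1$ if the string $g$ has no counted mutation, and $C(g)=0$ otherwise.
Put
\[
\gamma=e^{-2r_n}\,\delta\,(\theta\delta)^{2M}.
\]

\noindent
{\bf Lemma 3.} {\it In a good cohort, $v_0\cap D$ is empty with probability at
least $e^{-2r_n}$, and $E[\sigma_aC(z)]\ge\gamma\langle C\rangle$ for all
$a\le A_0$.}

\medskip\noindent{\it Proof.} Go through the loci of $D$ one by one, and apply
(\ref{good}) with $W$ the indicator that the previous ones are not mutated. The
probability that none is mutated is at least $(1-r_n/L)^L\ge e^{-2r_n}$.

Now consider the five independent conditions
\[
C(u_0)=1,\qquad v_0\cap D=\emptyset,\qquad L-2w<c\le L-w,
\]
\[
S\subset(L-w,L],\qquad S'\subset(A_0,w].
\]
If they hold, the crossover removes all hits, and the part taken from $v$ has no
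counted mutation. Hence $C(z)=1$. The counted mutations of $v_0$ are recessive
and absent from $u$, and so have no effect. All hits lie beyond $A_0$, so with
$\nu$ and $\nu'$ hits on the two strings we have
$\sigma_a\ge\theta^{\nu+\nu'}$. Therefore
$E[\sigma_aC(z)]\ge\langle C\rangle e^{-2r_n}\delta f(\theta\delta)^2$. Jensen's
inequality $f(x)\ge x^M$ completes the proof. \hfill$\square$

\medskip\noindent{\it Proof of} (a). The conclusions of Lemmas 2 and 3 hold
trivially for cohort $0$. Inserting Lemma 2 into (\ref{rec}) shows by induction
that every nonempty cohort is good. By Lemma 3, the numbers
$Z_t=B_t\langle C\rangle_t$ (zero for empty cohorts) then obey
\[
Z_t\ge\frac{\gamma b}2\sum_{a=R}^AZ_{t-a}\quad(t\ge1),\qquad Z_0=B_0 .
\]
They are thus at least the birth numbers of a mutation-free clone with birth
rate $\gamma b/2$, whose population grows with the factor $\Lambda(\gamma b/2)$.
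Lemma 3 also gives $P_t\ge\gamma\sum_{a=0}^AZ_{t-a}$, and the lower bound
follows. The upper bound follows from (\ref{rec}) with $W=1$ and
$\sigma_a\le1$; it holds also for $\limsup P_t^{1/t}$. \hfill$\square$

\medskip\noindent{\it Proof of} (b). We must control the parents older than
$A_0=2R-1$. Put
\[
\gamma'=\gamma e^{-2r_n},\qquad b_0=\frac2{\gamma'}\Bigl(1+\frac s{\gamma'}\Bigr),
\qquad \beta=\frac{\gamma'b}2\ge1+\frac s{\gamma'} .
\]
Suppose all nonempty cohorts before $t$ are good. Since all counted loci now lie
in $D$, Lemma 3 gives $E[\sigma_aC(z)]\ge\gamma'$ for these cohorts and
$a\le A_0$. By (\ref{rec}), $B_{t'}\ge\beta B_{t'-R}$ for all $t'\le t$. Summing
geometric series,
\[
\sum_{a\ge2R}B_{t-a}\le\frac{H}{\beta-1},\qquad\hbox{where }
H=\sum_{a=R}^{2R-1}B_{t-a}.
\]
Let $W\in\W_k$ and $i\in D$. Since $W\ge W(\emptyset)C$, the young parents alone
give
\[
B_t\langle W\rangle_t\ge(b/2)\gamma'HW(\emptyset).
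\]
In each earlier cohort, $i\in z$ has probability at most $(r_1+M)/L\le s/L$, and
$\sigma_aW\le W(\emptyset)$. Hence the ages $a\ge2R$ contribute to
$B_t\langle\chi_iW\rangle_t$ at most
\[
\frac b2\,\frac{H}{\beta-1}\,\frac sL\,W(\emptyset)
\le\frac1L\,B_t\langle W\rangle_t .
\]
By Lemma 2 the other ages contribute at most $(r_k-1)B_t\langle W\rangle_t/L$.
So cohort $t$ is good or empty, and the induction continues. It follows that
$B_{jR}\ge\beta^jB_0$ for all $j$, and $P_t\ge\gamma'B_{jR}$ for
$jR\le t<(j+1)R$. Thus $\lambda_\SX\ge\beta^{1/R}>1$. \hfill$\square$

\medskip
The same bounds show when ignoring the last bits reverses the outcome. We stay
in case (a). Let $b_\SX$ and $b_\AS$ be the smallest birth rates above which
always $\lambda>1$. Then $(A-R+1)b_\SX$ lies between $2$ and $2/\gamma$. From
(\ref{as}),
\begin{equation}\label{eta}
\Lambda\bigl(f(\ell/L)\,b\bigr)\le\lambda_\AS\le\Lambda(\eta b),\qquad
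\eta=\max_kf(k/L)\,e^{-\epsilon R(k-\ell)_+}.
\end{equation}
Under the standard rule, the inequality $k\le(\ell+1)(1+(k-\ell)_+)$ shows that
$\eta$ is at most a constant times $((\ell+1)/L)^M$. This bounds $b_\AS$ from
below, and the choice $k=\max(\ell,1)$ in (\ref{as}) bounds it from above.
Consequently
\[
c_1\Bigl(\frac L{\ell+1}\Bigr)^M\le\frac{b_\AS}{b_\SX}
\le c_2\Bigl(\frac L{\ell+1}\Bigr)^M ,
\]
with positive constants independent of $L$ and $\ell$. This is the exact order
of the advantage. In direct competition SX wins at every birth rate if
$\eta<\gamma/2$, and hence, for long strings, whenever $\ell/L$ is below some
positive constant. AS wins at every birth rate if $(\ell/L)^M>1/2$. So the
reversal seen in \cite{martins} also occurs for long strings, but it needs a
positive fraction of ignored bits.

Equation (\ref{eta}) also identifies the cause of the advantage. If
$L\to\infty$ and $\ell/L\to0$, then $\eta\to p_0$. As in \cite{kimura}, a clone
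depends on its chance of escaping mutation altogether, and the standard rule
makes $p_0$ zero. Our bound for SX depends on the mutation law only through its
mean. Hence SX also wins for every law with $p_0<\gamma/2$. For Poisson
distributed hits, on the other hand, $p_0=e^{-M}$ keeps $b_\AS$ bounded, and no
advantage growing with $L$ is possible.

Recessive loci are not needed. The theorem covers the case that all loci are
dominant, in which SX died out at $L=32$ and $b=4$ \cite{martins}. Nor do two
strings help without sex. Take $\ell=0$, the standard rule and no recessive
loci. A diploid clone with $k$ mutated loci has $m\ge hk$ and is copied
unchanged with probability at most $(k/L)^{2M}$. By the proof of (c) it needs a
birth rate of order at least $L^{2M}$.

Our constants are explicit but very large in the case of $L_0$ and $1/\gamma$,
and the theorem does not decide the simulated case of 32 bits with six dominant
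loci. A large birth rate per time step is not essential, however. If we increase
$R$ and $A$ at fixed $\epsilon R<\epsilon A$, then $\gamma$ stays the same, and
$b_\SX\le2/(\gamma(A-R+1))$ eventually falls below four. We have not treated
fully recessive loci scattered up to the ends of the string. Also, the
population is taken to infinity before $L$; in a population of fixed size, long
strings may deteriorate by random drift (compare \cite{oliveira}).

To summarize, the factor of two simulated in the pleiotropic Penna model is not
a limit. With the same single crossover and the full cost of males, the birth
rate needed for cloning exceeds the one needed for sex by a factor growing as
$L^M$, and between these two birth rates only the sexual species survives.

\begin{thebibliography}{99}
\bibitem{kimura} M. Kimura and T. Maruyama, Genetics 54, 1337 (1966).
\bibitem{kondrashov} A.S. Kondrashov, Nature 336, 435 (1988).
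\bibitem{chasnov} J.R. Chasnov, Genetics 156, 1419 (2000).
\bibitem{lewis} A.E.M. Lewis-Pye and A. Montalb\'an, A mathematical analysis of
the evolutionary benefits of sexual reproduction, arXiv:1509.01194.
\bibitem{penna} T.J.P. Penna, J. Stat. Phys. 78, 1629 (1995).
\bibitem{book} S. Moss de Oliveira, P.M.C. de Oliveira and D. Stauffer,
{\it Evolution, Money, War and Computers}, Teubner, Stuttgart and Leipzig 1999;
S. Moss de Oliveira, D. Alves and J.S. S\'a Martins, Evolution and ageing,
arXiv:cond-mat/0004072.
\bibitem{coe} J.B. Coe, Y. Mao and M.E. Cates, Phys. Rev. Lett. 89, 288103
(2002); J.B. Coe and Y. Mao, Analytical solution of a generalized Penna model,
arXiv:q-bio/0411007.
\bibitem{martins} J.S. S\'a Martins and D. Stauffer, Justification of sexual
reproduction by modified Penna model of ageing, arXiv:cond-mat/0102176.
\bibitem{cebrat} D. Stauffer and S. Cebrat, Sexual reproduction from the male
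(men) point of view, arXiv:0710.3988.
\bibitem{scaling} A. {\L}aszkiewicz, S. Cebrat and D. Stauffer, Scaling effects
in the Penna ageing model, arXiv:q-bio/0411051.
\bibitem{oliveira} P.M.C. de Oliveira, Chromosome length scaling in haploid,
asexual reproduction, arXiv:q-bio/0703020; P.M.C. de Oliveira et al., Does sex
induce a phase transition?, arXiv:0710.1357.
\end{thebibliography}
\end{document}
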